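# Velocity Quantization of Gap Solitons in Resonantly Absorbing Bragg Reflectors

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Traveling waves in RABR: The model
3. Bright solitons in RABR
4. Slow pulses in the complex plane
5. Derivation of the quantization rule
6. Experimental prospects and conclusions

## 1. Introduction

A periodic dielectric rejects weak light at frequencies inside its band gap, yet nonlinearity may let an intense pulse through as a *gap soliton*. Since such pulses can be very slow, it is of basic interest to know at which velocities they can travel without loss. We address this question for the *resonantly absorbing Bragg reflector* (RABR), a grating that carries thin layers of two-level atoms at half-wavelength spacing. Its theory was reviewed by Kurizki, Kozhekin, Opatrný and Malomed [2001].

Two families of exact bright solitons are known in this medium. The first consists of moving sech pulses of area $2\pi$ (Mantsyzov and Kuz'min [1986], Kozhekin and Kurizki [1995]), akin to those of self-induced transparency, SIT (McCall and Hahn [1969]). If the atoms are tuned to the gap center, these pulses require a weak grating. The second consists of *standing* solitons, which exist at any reflectivity (Kozhekin, Kurizki and Malomed [1998]). On the evidence of simulations and of a nonlinear Schrödinger (NLS) approximation, the latter paper and the review conjectured that both belong to one *two-parameter* family, with the velocity as a free parameter. Later work has dealt with slow and oscillating pulses (Mel'nikov et al. [2008]) and with a nonpolynomial NLS reduction (Shabtay and Malomed [2011]). To our knowledge, the conjecture has remained undecided, and no other moving bright solitons of the full model have been proved to exist.

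In other systems, resonance with linear waves is known to restrict the velocity, the surviving pulses being *embedded solitons* (Champneys et al. [2001]). Branis, Martin and Birman [1991] found discrete velocities for SIT in a uniform medium beyond the envelope approximation. Alfimov, Medvedeva and Pelinovsky [2014] argued that a symmetric pair of complex singularities of the limiting profile produces infinitely many embedded solitons, and Baldomá, Guardia and Pelinovsky [2024] proved this for a fourth-order scalar equation. For a single atom in a *prescribed* slow field, the analogous effect is the interference between complex level crossings (Davis and Pechukas [1976], Joye, Mileti and Pfister [1991]). We build on these ideas, and on Lazutkin's method of comparing separatrices in the complex plane (see Gelfreich and Lazutkin [2001]).

We prove that the RABR supports, for *any* reflectivity and detuning, *infinitely many branches of exact moving solitons*. Their velocities obey an explicit quantization rule, and they exhaust the slow single-humped solitons at frequencies inside the standing-soliton bands. We also show that the conjectured two-parameter family does *not* exist, either near the standing solitons or near the $2\pi$ pulses.

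Ch. 2 sets up the traveling-wave problem. Ch. 3 states the results and treats the $2\pi$ pulses. The main result is proved in Chs. 4 and 5, and its scope is discussed in Ch. 6.

## 2. Traveling waves in RABR: The model

### 2.1 Maxwell–Bloch equations in the moving frame

In the notation of Kurizki et al. [2001], the symmetric field mode $\Sigma_+$, polarization $P$ and inversion $w$ obey

$$
\begin{aligned}
&(\partial_\tau^2-\partial_\zeta^2+\eta^2)\Sigma_+=2(\partial_\tau+i\eta)P,\\
&\partial_\tau P=-i\delta P+\Sigma_+w,\qquad \partial_\tau w=-\mathrm{Re}(\Sigma_+P^*),
\end{aligned}\tag{1}
$$

with $|P|^2+w^2=1$. Here $\eta\ge0$ is the reflectivity and $\delta$ the detuning. Standing solitons exist at the frequencies $\chi$ for which

$$
\chi+\eta,\ \ \chi-\eta,\ \ \chi-\delta\ \text{ are nonzero and of one sign},\qquad(\chi+\eta)(\chi-\delta)<2.\tag{2}
$$

This set always contains a band with upper edge $\min\{-\eta,\delta\}$. We define

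$$
\begin{aligned}
&D=|\chi-\delta|,\qquad\beta=|\chi-\eta|,\qquad b=\beta-D,\qquad k=\sqrt{\chi^2-\eta^2},\\
&M=\frac4{|\chi+\eta|}-D,\qquad\lambda=\sqrt{2\beta/D-k^2}.
\end{aligned}
$$

Then $M>D$, $k^2(M+D)=4\beta$ and $\lambda^2=k^2(M-D)/2D$. Complex conjugation of (1) reverses the signs of $\eta,\delta,\chi$. In the derivations we may therefore take the common sign in (2) to be positive, allowing either sign of $\eta$. By the symmetry $\zeta\to-\zeta$, it suffices to consider velocities $v>0$.

A traveling wave with $v<1$ can be written as

$$
(\Sigma_+,P)=\big(U(x),-iQ(x)\big)e^{-i\chi(\tau-v\zeta)},\qquad w=-n(x),\qquad x=\frac{\zeta-v\tau}{\sqrt{1-v^2}}.\tag{3}
$$

With $\varepsilon=v/\sqrt{1-v^2}$ and $k_\varepsilon^2=k^2-\chi^2\varepsilon^2/(1+\varepsilon^2)$, Eqs. (1) become

$$
U''+k_\varepsilon^2U=2bQ+2nU,\qquad\varepsilon Q'=i(nU-DQ),\qquad\varepsilon n'=\mathrm{Im}(UQ^*).\tag{4}
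$$

A *soliton* is a nontrivial solution with $U,U',Q\to0$ and $n\to1$ as $x\to\pm\infty$.

The frequency in the moving frame is $\omega=\chi(1-v^2)$. If $\omega\ne\eta$, as is the case for small $v$, the antisymmetric mode is given by

$$
i(\eta-\omega)\Sigma_-=-\partial_\zeta\Sigma_++v\,[2P-(\partial_\tau-i\eta)\Sigma_+],
$$

so it is localized too.

### 2.2 Linearized spectrum

Small solutions of (4) proportional to $e^{i\kappa x}$ satisfy

$$
(k_\varepsilon^2-2-\kappa^2)(D+\varepsilon\kappa)=2b,\qquad U=(D+\varepsilon\kappa)Q .
$$

For small $\varepsilon$, two roots lie near $\pm i\lambda$. The third, $\kappa\approx-D/\varepsilon$, is *real*. It describes atomic oscillations that a moving pulse may leave behind.

Direct differentiation shows that (4) conserves

$$
\mathcal E=|U'+2i\varepsilon Q|^2+k_\varepsilon^2|U|^2-4\beta\,\mathrm{Re}(UQ^*)+4(\beta D-\varepsilon^2k_\varepsilon^2)(1-n).
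$$

On the third mode, $U=O(\varepsilon^2)Q$ and $U'=O(\varepsilon)Q$, so the quadratic part of $\mathcal E$ is $[2\beta D+O(\varepsilon^2)]|Q|^2$. Thus $\mathcal E$ has a strict minimum at the origin of the center manifold, and no nontrivial orbit on that manifold tends to the origin.

A solution that decays as $x\to-\infty$ is exponentially asymptotic to an orbit on the center manifold (Carr [1981]). That orbit must be trivial, so the solution lies on the unstable manifold. The latter is two-dimensional and invariant under phase rotations, with $|U|$ as a growing radial coordinate near the origin. Consequently, *for small $\varepsilon$ there is exactly one nontrivial solution decaying at $-\infty$, up to translation and phase*. We must decide when it also decays at $+\infty$.

## 3. Bright solitons in RABR

### 3.1 Standing solitons

At $\varepsilon=0$, the soliton of Kozhekin et al. [1998] is $U=S_0$, $Q=S_0/R_0$, $n=D/R_0$. Here $R_0=(D^2+S_0^2)^{1/2}$ is the local Rabi frequency, and

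$$
S_0''=\frac{2\beta S_0}{R_0}-k^2S_0,\qquad S_0'^2=k^2(R_0-D)(M-R_0).\tag{5}
$$

The profile $S_0$ is positive and even, with $R_0(0)=M$ and tails proportional to $e^{-\lambda|x|}$. Its logarithmic derivative $T_0=S_0'/S_0$ satisfies

$$
T_0'=\frac{2\beta}{R_0}-k^2-T_0^2,\qquad T_0^2=k^2\,\frac{M-R_0}{R_0+D},\qquad T_0'(0)<0.
$$

We associate with this soliton two positive constants,

$$
\begin{aligned}
A&=\frac1k\left[(M+D)\arctan\sqrt{\frac MD}+\sqrt{MD}\right]+\frac D{2\lambda}\ln\frac{\sqrt{2M}+\sqrt{M-D}}{\sqrt{2M}-\sqrt{M-D}},\\
B&=\frac{\pi D}{2\lambda}.
\end{aligned}\tag{6}
$$

### 3.2 Moving solitons

Our main result is the following. Take any $\eta\ge0$, any $\delta$, and any compact interval $I$ of frequencies satisfying (2). *There exist $j_0$, $v_0>0$, $r_0>0$ and smooth functions $v_j(\chi)$ on $I$, indexed by the integers $j\ge j_0$, with these properties.*

**(a)** *For every $\chi\in I$ and $j\ge j_0$, Eqs. (1) have an exact, exponentially localized, single-humped soliton of the form (3) with $v=v_j(\chi)$. It is unique up to translation and phase. When centered, it satisfies $|U|=S_0+O(v^2)$ uniformly in $x$.*

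**(b)** *Uniformly on $I$, the velocities obey*

$$
\boxed{\ \frac{2A(\chi)}{v_j(\chi)}=2\pi j+O(j^{-1/4})\ }\tag{7}
$$

**(c)** *If $\chi\in I$, $0<v<v_0$, and $v$ is not one of the $v_j(\chi)$, there is no single-humped soliton. Nor is there any soliton whose modulus is uniformly within $r_0$ of a translate of $S_0$.*

**(d)** *For any $\eta$ and $\delta$ there is $c>0$ such that every sufficiently small velocity $v$ is attained by at least $c/v$ solitons of different frequencies.*

"Single-humped" means that $|U|$ has exactly one local maximum. Thus every standing soliton is a limit of exact moving ones, but none can be continuously set in motion within the class of traveling solitons.

### 3.3 Isolation of the $2\pi$ pulses

The other half of the conjecture is settled by a short argument. Consider a soliton with $0<v<1$ and integrable $\Sigma_+$; condition (2) is not needed here. Define

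$$
J(\zeta)=\int_{-\infty}^{\infty}\Sigma_+e^{i\eta\tau}d\tau=J(0)\,e^{i(\eta-\omega)\zeta/v}.
$$

The field equation can be written as

$$
e^{i\eta\tau}\partial_\zeta^2\Sigma_+=\partial_\tau\left\{e^{i\eta\tau}\left[(\partial_\tau-i\eta)\Sigma_+-2P\right]\right\}.
$$

Integration over $\tau$ yields

$$
(\omega-\eta)^2J=0.\tag{8}
$$

For a $2\pi$ pulse $J\ne0$, because the Fourier transform of sech has no real zeros. Any soliton sufficiently close to it in $L^1(d\tau)$ also has $J\ne0$, and therefore $\omega=\eta$.

On such a wave $\partial_\tau+i\eta=-v\partial_\zeta$, and the field equation integrates to $(1-v^2)\partial_\zeta\Sigma_+=2v(i\eta\Sigma_++P)$. Together with the Bloch equations, this is the steady-pulse problem of McCall and Hahn [1969], whose localized solutions are sech pulses. Hence *the one-parameter family of $2\pi$ pulses has no other traveling solitons in its $L^1$ neighborhood*.

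The slow solitons of Sec. 3.2 have $\omega\ne\eta$, and thus $J=0$ exactly. In particular, none of them is a sech pulse.

## 4. Slow pulses in the complex plane

The obstruction to motion is exponentially small in $v$. To compute it, we continue the pulse to complex values of the accumulated Rabi phase,

$$
\Theta=\int_0^xR_0\,dx .
$$

A dot will denote $d/d\Theta=R_0^{-1}d/dx$. The signs $\lesssim$ and $\asymp$ denote one- and two-sided bounds with constants depending only on $\eta$, $\delta$ and $I$.

### 4.1 Singularities of the standing soliton

For $x\le0$, Eq. (5) gives $\Theta$ as a function of $R=R_0$:

$$
\Theta(R)=-\frac1k\int_R^M\frac{r^2\,dr}{(r-D)\sqrt{(r+D)(M-r)}} .
$$

We continue this function to the quadrant $\mathrm{Re}\,R>0$, $\mathrm{Im}\,R>0$, where its derivative does not vanish. Near $R=D$ it equals $(B/\pi)\ln(R-D)$ plus a real-analytic function. At infinity,

$$
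\Theta=\frac ik\left[R+\frac{M+D}2\ln R\right]+O(1),
$$

so $\mathrm{Im}\,\Theta\to+\infty$ there.

At $R=0$ the real part is a principal-value integral. Writing $r^2/(r-D)=r+D+D^2/(r-D)$ and substituting $r+D=(M+D)\cos^2\psi$, we find

$$
\Theta(0)=\Theta_c\equiv-A+iB,
$$

with $A$ and $B$ given by (6).

The boundary of the quadrant is mapped as follows:

- The interval $(D,M]$ goes to the negative real axis.
- The ray $[M,\infty)$ goes to the positive imaginary axis.
- The interval $[0,D)$ goes to the ray $(-\infty,-A]+iB$.
- The ray $R=i\rho$, $\rho>0$, goes into $\mathrm{Im}\,\Theta>B$, because $\arg(d\Theta/d\rho)=\frac12[\pi+\arctan(\rho/D)+\arctan(\rho/M)]$ lies in $(\pi/2,\pi)$.

None of these images meets the region $\mathrm{Re}\,\Theta<0$, $0<\mathrm{Im}\,\Theta<B$. Over this region the map is therefore proper and locally conformal, hence a covering. It has one sheet, since a point far to the left has exactly one preimage, which is near $D$.

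Inverting the map and reflecting in the real axis, we obtain a bounded analytic function $R_0(\Theta)$ on the half-strip $\mathrm{Re}\,\Theta<0$, $|\mathrm{Im}\,\Theta|<B$. It has $\mathrm{Re}\,R_0\ge0$, extends continuously to the boundary, and vanishes only at the *turning points* $\Theta_c$ and $\Theta_c^*$. Near $\Theta_c$ it is a convergent series in $(\Theta-\Theta_c)^{1/3}$, and $S_0(\Theta_c)=iD$. Setting

$$
d=\min\{1,|\Theta-\Theta_c|,|\Theta-\Theta_c^*|\},
$$

we have on the half-strip

$$
|R_0|\asymp d^{1/3},\qquad|R_0+D|\ge D,\qquad|S_0|\asymp e^{\lambda\,\mathrm{Re}\,\Theta/D},\qquad|T_0|\lesssim1.\tag{9}
$$

We shall also need the nonadiabatic coupling

$$
f=\frac{DS_0T_0}{R_0^3}=-i\frac d{d\Theta}\ln\frac{R_0}{D-iS_0}.
$$

It satisfies $|f|\lesssim|S_0|/d$ and $|\dot f|\lesssim|S_0|/d^2$. Near $\Theta_c$,

$$
f=f_c+O(d^{-2/3}),\qquad\dot f=\dot f_c+O(d^{-5/3}),\qquad f_c=-\frac i{3(\Theta-\Theta_c)}.\tag{10}
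$$

### 4.2 Adiabatic variables

Put $U=Se^{i\varphi}$, $Q=(q+ip)e^{i\varphi}$, $\hat q=q/S$ and $\hat p=p/S$. For a solution decaying at $-\infty$, the imaginary part of the field equation integrates to

$$
\varphi'=\varepsilon\Phi,\qquad\Phi=\frac{2b(1-n)}{S^2}=\frac{2b(\hat q^2+\hat p^2)}{1+n}.
$$

The remaining equations are

$$
\begin{aligned}
&S''=(\varepsilon^2\Phi^2-k_\varepsilon^2)S+2bq+2nS,\\
&\varepsilon q'=(D+\varepsilon^2\Phi)p,\qquad\varepsilon p'=Sn-(D+\varepsilon^2\Phi)q,\qquad\varepsilon n'=-Sp.
\end{aligned}\tag{11}
$$

We resolve the Bloch vector along and across the direction $(S,0,D)$:

$$
R=\sqrt{D^2+S^2},\qquad m=\frac{Sq+Dn}R,\qquad\mu=\frac{Dq-Sn}R,\qquad z_\pm=\mu\pm ip .
$$

Then $q=(Sm+D\mu)/R$ and $n=(Dm-S\mu)/R$, while $m=\sqrt{1-z_+z_-}$ for the solutions considered. With $L=S'/S$,

$$
z_\pm'=\mp\frac{iR}\varepsilon z_\pm-\frac{DSL}{R^2}\,m+\varepsilon\Phi\left(\frac{Dp}R\mp iq\right).\tag{12}
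$$

In the field equation, $2bq+2nS=2\beta Sm/R+GR\mu$, where $G=2\beta D/R^2-2$. Since $R\mu=-\varepsilon p'-\varepsilon^2\Phi q$, the term linear in $\mu$ is removed by passing to

$$
T=L+\varepsilon G\hat p .
$$

This variable obeys

$$
\begin{aligned}
T'&=\frac{2\beta}R-k^2-T^2+Y,\\
Y&=\frac{2\beta(m-1)}R+\varepsilon\hat p\left(GT-\frac{4\beta DS^2L}{R^4}\right)+\varepsilon^2\left(\Phi^2-G\Phi\hat q+\frac{\chi^2}{1+\varepsilon^2}\right).
\end{aligned}\tag{13}
$$

Finally, we substitute $S=S_0e^s$, $T=T_0+h$ and $z_\pm=e^sy_\pm$. No approximation is involved in the resulting system,

$$
\dot s-\frac h{R_0}=N_1,\qquad\dot h+\frac{2T_0}{R_0}h+\frac{2\beta S_0^2}{R_0^4}s=N_2,\tag{14a}
$$

$$
\dot y_\pm\pm\frac i\varepsilon y_\pm=-fm+N_\pm,\tag{14b}
$$

where

$$
\begin{aligned}
R_0N_1&=-\varepsilon G\hat p,\\
R_0N_2&=2\beta\left(\frac1R-\frac1{R_0}+\frac{S_0^2s}{R_0^3}\right)-h^2+Y,\\
R_0N_\pm&=\mp\frac i\varepsilon(R-R_0)y_\pm-(L-T_0)y_\pm\\
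&\quad-DS_0m\left(\frac L{R^2}-\frac{T_0}{R_0^2}\right)+\varepsilon\Phi S_0\left(\frac{D\hat p}R\mp i\hat q\right).
\end{aligned}\tag{15}
$$

From now on $s,h,y_+,y_-$ are treated as independent complex unknowns.

### 4.3 Two linear estimates

To count the velocities, we shall need slightly complex $\varepsilon$. Fix a small $\varepsilon_0>0$ and let

$$
|1/\varepsilon-1/\varepsilon_0|\le c_0\equiv\min_I\min\{\lambda/2D,\,1/A\}.\tag{16}
$$

In real weights and bounds we write $\varepsilon$ for $\varepsilon_0$.

For a constant $K\ge1$, to be fixed below, let $H=B-K\varepsilon_0$. We work with functions continuous on the half-strip

$$
\Pi=\{\mathrm{Re}\,\Theta\le0,\ |\mathrm{Im}\,\Theta|\le H\}
$$

and analytic inside it. Write $\sigma=\mathrm{Im}\,\Theta$, and introduce the weights

$$
\varrho=1+|\mathrm{Re}\,\Theta|,\qquad E_\pm=e^{-(H\mp\sigma)/\varepsilon},\qquad u_\pm=\frac\varepsilon d+\frac{E_\pm}K,\qquad u=u_++u_-.
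$$

On $\Pi$ we have $d\ge K\varepsilon$, so $u\le4/K$. At each point one of $E_\pm$ is at most $e^{-H/\varepsilon}\le\varepsilon$, so $u_+u_-\lesssim\varepsilon u/d$.

*Atomic variables.* Equation (14b) is inverted by

$$
\mathcal J_\pm[g](\Theta)=\int_{-\infty}^\Theta e^{\pm i(\Theta'-\Theta)/\varepsilon}g(\Theta')\,d\Theta'.
$$

Suppose that $|g|\le|S_0|d^{-\gamma}$, with $\gamma=5/3$ or $2$. For $\mathcal J_+$, integrate along the upper edge of $\Pi$ and then vertically down to $\Theta$. By (9) and (16), the edge contributes $\lesssim|S_0|E_+(K\varepsilon)^{1-\gamma}$. On the vertical part the kernel is $\lesssim e^{-(\sigma'-\sigma)/\varepsilon}$ and $d(\Theta)/d(\Theta')\le1+(\sigma'-\sigma)/\varepsilon$, so this part contributes $\lesssim|S_0|\varepsilon d^{-\gamma}$. Using the lower edge for $\mathcal J_-$, we obtain

$$
|\mathcal J_\pm[g]|\lesssim K(K\varepsilon)^{1-\gamma}|S_0|u_\pm.\tag{17}
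$$

Integration by parts gives $\mathcal J_\pm[f]=\mp i\varepsilon f\pm i\varepsilon\mathcal J_\pm[\dot f]$. Hence, by the case $\gamma=2$,

$$
|\mathcal J_\pm[f]|\lesssim|S_0|u_\pm.\tag{18}
$$

*Field variables.* Regard $N_{1,2}$ as given, with $|N_1|\le\varepsilon u/d$ and $|N_2|\le\varepsilon u/d^{5/3}$. We claim that (14a) has a solution $(s,h)=\mathcal L[N_1,N_2]$, linear in the data, with

$$
h(0)=0,\qquad|s|\lesssim\varrho\,\varepsilon^2/d,\qquad|h|\lesssim\varepsilon^2/d^{5/3}.\tag{19}
$$

On the real axis the data are $\lesssim\varepsilon^2$. For $x\le-X$ we solve

$$
s=\int_{-X}^x(h+R_0N_1)\,dx,\qquad h=\frac1{S_0^2}\int_{-\infty}^xS_0^2\left(R_0N_2-\frac{2\beta S_0^2s}{R_0^3}\right)dx
$$

by iteration. For a fixed large $X$ the iteration converges in the norm $\sup|s|/\varrho$, because $\varrho S_0^2$ is small. We continue the solution to $x=0$ and add a multiple of the homogeneous solution $(T_0,T_0')$ to make $h(0)=0$. This gives (19) on the real axis.

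The solution extends analytically to $\Pi$, since the equations are linear. Along a vertical line leaving the real axis, $d$ does not increase. For $\sigma>0$ we have

$$
\int_0^\sigma d^{-\gamma}d\sigma'\lesssim d^{1-\gamma}\quad(\gamma>1),\qquad\int_0^\sigma E_\pm\,d\sigma'\le\varepsilon .
$$

The integrals of $|N_1|$ and $|N_2|$ are therefore $\lesssim\varepsilon^2/d$ and $\lesssim\varepsilon^2/d^{5/3}$, respectively.

Let $\ell(\sigma)$ be the maximum of $d^{5/3}|h|/\varepsilon^2$ up to height $\sigma$. The first equation in (14a) gives $|s|\lesssim\varrho(1+\ell)\varepsilon^2/d$. Since $\varrho|S_0|^2$ is bounded, the second then gives

$$
\ell(\sigma)\lesssim1+\int_0^\sigma(1+\ell)\,d^{-2/3}\,d\sigma'.
$$

The integral of $d^{-2/3}$ is uniformly bounded, so Gronwall's inequality proves (19). The case $\sigma<0$ is the same.

### 4.4 Construction of half of the pulse

Consider the map

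$$
(s,h,y_\pm)\mapsto\Big(\mathcal L[N_1,N_2],\ \mathcal J_\pm[-f-f(m-1)+N_\pm]\Big)\tag{20}
$$

on the unit ball of the weighted supremum norm specified by

$$
|y_\pm|\le C_1|S_0|u_\pm,\qquad|s|\le C_2\varrho\,\varepsilon^2/d,\qquad|h|\le C_2\varepsilon^2/d^{5/3}.\tag{21}
$$

We choose $C_1\ge1$, then $K\gg C_1^2$, then $C_2$, and finally let $\varepsilon$ be small. The symbol $O(\cdot)$, unlike $\lesssim$, may depend on these three constants.

In the ball, $S$ is bounded and $S^2-S_0^2=O(\varepsilon^2/d)$. From (9) we get

$$
\begin{aligned}
&|m-1|\lesssim C_1^2\varepsilon u/d,\qquad|\hat p|\lesssim C_1u,\qquad|\hat q|+|\Phi|\lesssim d^{-1/3},\qquad|G|\lesssim d^{-2/3},\\
&R/R_0-1=O(\varepsilon^2/d^{5/3}),\qquad L-T_0=O(\varepsilon u/d^{2/3}).
\end{aligned}\tag{22}
$$

The last two quantities are $O(\varepsilon^{1/3})$. For $\Phi$ we have used $R(1+n)=R+Dm-S\mu$, whose modulus is at least $D/2$. In particular, all square roots and denominators are regular, and the map is holomorphic.

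The terms of $N_2$ other than $Y/R_0$ are of second order in $s,h$. They are $O(\varepsilon^4/d^4)=o(\varepsilon u/d^{5/3})$. Substituting (22) into the other terms of (13) and (15), we find

$$
|N_1|\lesssim C_1\frac{\varepsilon u}d,\qquad|N_2|\lesssim\big(C_1^2+o(1)\big)\frac{\varepsilon u}{d^{5/3}},\qquad N_\pm=O\!\left(\frac{\varepsilon|S_0|}{d^{5/3}}\right).\tag{23}
$$

Also, $|f(m-1)|\lesssim(C_1^2/K)\,\varepsilon|S_0|/d^2$. By (17) and (18), the new $y_\pm$ are

$$
\lesssim\left[1+C_1^2/K+O(\varepsilon^{1/3})\right]|S_0|u_\pm .
$$

By (19), the new $s$ and $h$ obey (21) with $C_2$ replaced by a constant $\lesssim C_1^2+o(1)$. With the constants chosen large in the stated order, the map sends the unit ball into the ball of radius $1/4$.

By Cauchy's estimate, its derivative on the smaller ball has norm at most $1/3$. Hence it has a unique fixed point, which solves (14), obeys (21), and is holomorphic in $\varepsilon$ on the disc (16).

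The construction commutes with complex conjugation of $\Theta$, $\varepsilon$ and the unknowns, combined with $y_+\leftrightarrow y_-$. For real $\varepsilon$ and $x$, the quantities $S,q,p,n$ are therefore real. They give the unique decaying solution of Sec. 2.2, positioned so that $T(0)=0$. We define its *mismatch* as

$$
F=p(0)=\frac{e^{s(0)}}{2i}\,[y_+(0)-y_-(0)].
$$

## 5. Derivation of the quantization rule

### 5.1 Passage by a turning point

Let $t=(\Theta-\Theta_c)/\varepsilon$. If $f$ is replaced by $f_c$ and $N_\pm$ is dropped, Eq. (14b) becomes

$$
\frac{dZ_\pm}{dt}\pm iZ_\pm=\frac{i\,m_c}{3t},\qquad m_c^2+Z_+Z_-=1.\tag{24}
$$

This system is solvable in Airy functions. For $-\pi\le\arg t\le0$, put $r=(3t/4)^{2/3}$ and

$$
\begin{aligned}
&\psi_1=2\sqrt\pi\,e^{i\pi/4}\mathrm{Ai}(-r),\qquad\psi_2=2\sqrt\pi\,e^{i\pi/12}\mathrm{Ai}(e^{i\pi/3}r),\\
&a_l^\pm=\tfrac12\left(r^{1/4}\psi_l\pm ir^{-1/4}\,d\psi_l/dr\right),\qquad l=1,2.
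\end{aligned}
$$

The equation $d^2\psi_l/dr^2=-r\psi_l$ gives $da_l^\pm/dt=\mp\frac i2a_l^\pm+a_l^\mp/(6t)$. The standard Airy asymptotics (Olver [1974]) read, in this sector,

$$
\begin{aligned}
a_1^-&=e^{it/2}[1+O(1/t)],&a_1^+&=i\,\theta\,e^{-it/2}+e^{it/2}O(1/t),\\
a_2^+&=e^{-it/2}[1+O(1/t)],&a_2^-&=e^{-it/2}O(1/t),
\end{aligned}
$$

with absolute constants. Here $\theta=1$ for $\mathrm{Re}\,t>0$, and $\theta=0$ otherwise.

The Wronskian $a_1^-a_2^+-a_1^+a_2^-$ is constant, and so equals 1. It follows that $Z_\pm=2ia_1^\pm a_2^\pm$ and $m_c=a_1^-a_2^++a_1^+a_2^-$ solve (24), with

$$
Z_+=-2\theta e^{-it}+O(1/t),\qquad Z_-=O(1/t),\qquad m_c=1+O(1/t).\tag{25}
$$

We compare $y_\pm$ with $Z_\pm$ on the part $-A-1\le\mathrm{Re}\,\Theta\le0$ of the upper edge of $\Pi$. There $|\mathrm{Im}\,t+K|\lesssim1$, so $|Z_\pm|\lesssim1/K$. At the left end $Z_\pm=O(\varepsilon)$ by (25). Also $y_\pm=O(\varepsilon)$ there, by (20) and (23), since $d\asymp1$ further to the left and $f$ can be integrated by parts.

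The differences $\Delta_\pm=y_\pm-Z_\pm$ satisfy

$$
\dot\Delta_\pm\pm\frac i\varepsilon\Delta_\pm=-(f-f_c)-(f-f_c)(m-1)+N_\pm-f_c(m-m_c).
$$

The integrating factors are bounded on this horizontal segment. By (10) and integration by parts, the first term on the right contributes $O(\varepsilon^{1/3})$. The next two are $O(\varepsilon/d^{5/3})$ and contribute the same amount. The last obeys

$$
|f_c(m-m_c)|\lesssim\frac{C_1}{Kd}\big(|\Delta_+|+|\Delta_-|\big)+O(\varepsilon/d^{5/3}).
$$

The integral of $1/d$ is $\lesssim\ln(1/\varepsilon)$. Gronwall's inequality thus gives $\Delta_\pm=O(\varepsilon^{1/3-CC_1/K})$, with $C$ independent of $K$. We take $K$ so large that the exponent is at least $1/4$.

Evaluating (25) at $\Theta=iH$, and using the conjugation symmetry for the lower edge, we obtain

$$
y_\pm(\pm iH)=-2\,e^{(H-B)/\varepsilon}e^{\mp iA/\varepsilon}+O(\varepsilon^{1/4}).\tag{26}
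$$

Since $K$ is now fixed, the first term is of order one.

### 5.2 The mismatch at the pulse center

The functions $S_0,R_0$ are even and $T_0$ is odd. If $(s,h,y_+,y_-)(\Theta)$ solves (14) on the segment $\Theta=i\sigma$, $|\sigma|\le H$, then so does its mirror image $(s,-h,y_-,y_+)(-\Theta)$. Their difference has the components

$$
\xi=\big(s(\Theta)-s(-\Theta),\ h(\Theta)+h(-\Theta)\big),\qquad g_\pm=y_\pm(\Theta)-y_\mp(-\Theta).
$$

Note that $\xi(0)=0$ and $g_-(\Theta)=-g_+(-\Theta)$.

On this segment $d\asymp1$ and $\int u\,d\sigma=O(\varepsilon)$. Both solutions, and all their convex combinations, have $s,h=O(\varepsilon^2)$ and $y_\pm=O(u)$. At such points, Eqs. (13) and (15) give the following bounds on derivatives:

| | with respect to $s,h$ | with respect to $y_+,y_-$ |
|---|---|---|
| $N_1,\ N_2$ | $O(1)$ | $O(u)$ |
| $-fm+N_\pm$ | $O(u/\varepsilon)$ | $O(u)$ |

Writing $|g|=|g_+|+|g_-|$, we conclude that

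$$
\dot\xi=O(|\xi|+u|g|),\qquad\dot g_++\frac i\varepsilon g_+=O\!\left(u|g|+\frac u\varepsilon|\xi|\right).\tag{27}
$$

Let $\mathcal G$ be the maximum of $e^{-|\sigma|/\varepsilon}|g|$ on the segment. Integrating the first equation outward from $\sigma=0$ gives $\xi=O(\varepsilon\mathcal Ge^{|\sigma|/\varepsilon})$. The right side of the second equation is then $O(u\,\mathcal Ge^{|\sigma|/\varepsilon})$.

We integrate that equation downward from $\sigma=H$. Because $|\sigma'|-\sigma'\le|\sigma|-\sigma$ for $\sigma'\ge\sigma$,

$$
g_+(i\sigma)=\Gamma e^{\sigma/\varepsilon}+O(\varepsilon\mathcal Ge^{|\sigma|/\varepsilon}),\qquad\Gamma=g_+(iH)\,e^{-H/\varepsilon}.
$$

Thus $\mathcal G=O(|\Gamma|+\varepsilon\mathcal G)$, which implies $\mathcal G=O(|\Gamma|)$ and $g_+(0)=\Gamma[1+O(\varepsilon)]$. Taking $g_+(iH)$ from (26), we arrive at

$$
F=2e^{-B/\varepsilon}\left[\sin\frac A\varepsilon+O(\varepsilon^{1/4})\right],\tag{28}
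$$

uniformly on the discs (16) and for $\chi\in I$.

### 5.3 Existence conditions

Let $\varepsilon$ be real. For $x\le0$, the bounds (21) and (22) give

$$
S=S_0+O(\varepsilon^2),\qquad L,\,T=T_0+O(\varepsilon^2),\qquad z_\pm=O(\varepsilon).
$$

Continue the solution past $x=0$. By (11), $S'$ and $S''$ stay bounded on a fixed neighborhood of that point. The first term in (12) only rotates $z_\pm$, so $z_\pm=O(\varepsilon+|x|)$ there. Equations (11) and (13) then yield

$$
S''=S_0''(0)+O(\varepsilon+|x|),\qquad T'=T_0'(0)+O(\varepsilon+|x|).
$$

Hence there is $x_1>0$, independent of $\varepsilon$, such that $S''$ and $T'$ are negative and bounded away from zero on $[-x_1,x_1]$. Since $S'(0)=O(\varepsilon^2)$, the function $S$ has a local maximum inside this interval, while $T$ vanishes there only at $x=0$. For $x\le-x_1$, both $S'$ and $T$ are positive.

In particular, $F$ is the value of $p$ at the first zero of $T$ along the unstable orbit. It is therefore independent of $\varepsilon_0$. It is also smooth in $(\chi,\varepsilon)$, because this zero is simple.

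*Sufficiency.* Equations (4) are invariant under

$$
(U,Q,n)(x)\to(U^*,Q^*,n)(-x).\tag{29}
$$

If $F=0$, then $p(0)=0$ and $S'(0)=0$. Choosing $\varphi(0)=0$, we see that the initial data are fixed by (29). The solution coincides with its mirror image, and so decays exponentially at both ends. It is single-humped, with $|U|=S_0+O(\varepsilon^2)$.

*Necessity.* By Sec. 2.2, any soliton coincides, up to translation and phase, both with the solution constructed above and with its own image under (29). Thus $|U|$ is even about some point $x_0$, at which $UQ^*$ is real.

If the soliton is single-humped, $x_0$ must be its maximum, so $|x_0|<x_1$. Suppose instead that $|U|$ is within $r_0$ of $S_0(x-a)$. Since $|U(2x_0)|=|U(0)|=S_0(0)+O(\varepsilon^2)$, both $a$ and $2x_0-a$ are small when $r_0$ and $\varepsilon$ are. Again $|x_0|<x_1$.

In either case $S'(x_0)=p(x_0)=0$, so that $T(x_0)=0$. This forces $x_0=0$, and hence $F=0$.

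### 5.4 The allowed velocities

Take $1/\varepsilon_0=\pi j/A$ with $j$ large. In the disc (16), $\sin(A/\varepsilon)$ has one simple zero, and it is bounded away from zero on the boundary. By (28) and Rouché's theorem, $F$ has exactly one zero $\varepsilon_j$ in the disc. This zero is simple, and it is real by the conjugation symmetry. Equation (28) excludes small real zeros outside these discs, and gives

$$
A/\varepsilon_j=\pi j+O(j^{-1/4}).
$$

By the implicit function theorem, $\varepsilon_j$ is smooth in $\chi$. Since $1/v=1/\varepsilon+O(\varepsilon)$, statements (a)–(c) follow.

For (d), we first check that $A(\chi)$ is not constant on the lower band. If $\delta\ge-\eta$, then $A\to\infty$ as $\chi\to-\eta$. If $\delta<-\eta$, expansion of (6) as $\chi\to\delta$ gives

$$
A=\frac{2\pi}{k|\chi+\eta|}+O(D^{3/2}),\tag{30}
$$

and the first term has a nonzero derivative at $\chi=\delta$.

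Choose a compact interval on which $A$ varies by $\Delta A>0$. At a fixed small $v$, the function $\sin(A/\varepsilon)$ alternates between $+1$ and $-1$ at least $\Delta A/(\pi\varepsilon)-2$ times on this interval. By (28), each alternation encloses a zero of $F$. This proves (d).

## 6. Experimental prospects and conclusions

We have shown that exact moving gap solitons exist in every RABR described by (1), however strong its grating. In the frequency–velocity plane they form infinitely many curves, which accumulate on the line of standing solitons. Physically, the two flanks of a slow pulse each excite the atoms nonadiabatically, and the pulse propagates without loss when the two excitations cancel.

Rule (7) can be viewed as a generalized area theorem. By (5), $\int S_0\,dx=\pi(M+D)/k$, and by (30) this is the limit of $2A$ as the carrier approaches the atomic resonance. In that formal limit, (7) requires the pulse area $\int|\Sigma_+|\,d\tau$ to equal $2\pi j$. Away from resonance, the area is replaced by $2A/v$.

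The smallness of (28) explains why the restriction escaped both simulations and the NLS approximation. Kozhekin et al. [1998] set a soliton in motion at $\delta=0$, $\eta=4$, $\chi=-4.4$, in a medium that admits no $2\pi$ pulses. For these values, Eq. (6) gives $A\approx9.5$ and $B\approx10.2$. The allowed velocities are then $v_j\approx3.0/j$ for large $j$, while the factor $e^{-B/\varepsilon}$ is about $e^{-100}$ at $v=0.1$. The best prospect for observing velocity selection should thus be a carrier close to the atomic line, where $B\propto D^{3/2}$ is small.

Our estimates are not uniform up to the band edges, and they supply no numerical value of $v_0$. The stability of the new solitons, the effect of dephasing, and the classification of fast or multi-humped pulses remain open.
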